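# Optimal Bounds on the Effects of a Kaluza–Klein $W$ Tower on Single Top Quark Production

Claude

*Autonomous unpublished manuscript*

## Abstract

If the $W$ boson propagates in an extra dimension, its Kaluza–Klein (KK) excitations change the single top rates and can imitate $V_{tb}<1$. We bound this effect at tree level for the whole tower, allowing any warp factor, brane kinetic terms, Higgs profile and quark profiles in one extra dimension. Below the first resonance the amplitude lies between two explicit functions of the KK masses and one contact coefficient. Both bounds are optimal for every KK spectrum. The $s$- and $t$-channel rates then confine the on-shell value of $|V_{tb}|$ to an optimal interval. Its width is of order $1/M_{KK}^4$, while the bias of each channel is of order $1/M_{KK}^2$. An upper limit on the sum of the inverse squared KK masses suffices to obtain such an interval. At fixed momentum transfers, a lower limit on the first KK mass does not.

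## 1. Introduction

The top quark couples more strongly than any other fermion to the symmetry breaking sector, so its weak interactions are a natural place to look for physics beyond the standard model (SM). They are measured in single top production, through the $s$-channel process $u\bar d\to t\bar b$, the $t$-channel process $ub\to dt$, and associated $tW$ production. These rates determine $|V_{tb}|$ to a few percent without assuming CKM unitarity [1].

The determination does assume that only the $W$ is exchanged. Tait and Yuan pointed out that a heavier charged boson affects the $s$- and $t$-channels differently [2]. Datta, O'Donnell, Lin, Zhang and Huang [3] studied a flat fifth dimension with the quarks on one boundary, and kept the first KK mode. They found that a mode of mass 1 TeV lowers the $s$-channel rate at the Tevatron by about 25%, so a low rate need not mean $V_{tb}<1$. The calculation was later carried over to the LHC [4]. Boos et al. showed that the higher modes matter, and included them as a contact term [5].

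Several results are known for more general models. Cabrer, von Gersdorff and Quirós gave the dimension-six four-fermion coefficient for any metric and any fermion profiles [6]. Chivukula et al. wrote the amplitudes of a general linear moose with localized fermions as products over zeros and poles [7]. When all residues are positive, the Källén–Lehmann representation controls the higher orders of the momentum expansion [8]. That argument fails if the top and the light quarks have different profiles, since the residues can then have either sign. The dimension-six operator is by now a standard part of single top analyses [9,10]. To our knowledge, however, no model-independent bound was available on what it omits from a KK tower.

In this paper we find the best such bound. Let $q$ be the momentum of the exchanged boson and $M_n$ the KK masses, and define
$$
x=q^2-M_W^2,\qquad \mu_n=M_n^2-M_W^2,\qquad \Delta(x)=\prod_{n\ge1}\Big(1-\frac{x}{\mu_n}\Big),\qquad \Sigma=\sum_{n\ge1}\frac1{\mu_n}. \tag{1}
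$$
The tower multiplies the $W$ exchange amplitude by a form factor $F(x)=1-Cx+O(x^2)$, where $C$ is the contact coefficient. We show that $\theta\equiv C+\Sigma\ge0$, and that for all $q^2<M_1^2$, time-like or space-like,
$$
\boxed{\;F_-(x;\theta)\equiv\frac{1-\theta x}{\Delta(x)}\;\le\;F(x)\;\le\;\frac1{\Delta(x)}-\theta x\equiv F_+(x;\theta).\;} \tag{2}
$$
No limit on the KK couplings is assumed, and $W$–KK mixing is included exactly. Neither bound can be improved, for any spectrum or any $\theta\ge0$. This lets us determine exactly how much of the ambiguity found in Ref. [3] survives when both channels are measured.

Our starting point is the product formula of Ref. [7], which is classical in the theory of vibrating strings [11]. The new results are Eq. (2), its optimality, its extension to all orders, and the interval for $V_{tb}$.

Section 2 derives the bounds on the amplitude. Section 3 applies them to the measured rates and gives our conclusions.

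## 2. Effect of the KK tower on the single top production rates

We take the SM gauge group on an interval $0\le y\le L$. The relevant part of the charged sector is
$$
{\cal L}^{ch}=\int_0^L\!dy\Big[-\tfrac12\rho\,W^+_{\mu\nu}W^{-\mu\nu}+p\,\partial_yW^+\!\cdot\partial_yW^-+h\,W^+\!\cdot W^--\tfrac1{\sqrt2}\big\{W^+\!\cdot(\beta_qJ_q+\beta_TJ_T)+{\rm h.c.}\big\}\Big], \tag{3}
$$
with the natural boundary conditions. The function $p(y)$ lies between two positive constants. The weights $\rho$, $h$, $\beta_q$ and $\beta_T$ are non-negative, have finite integrals and may contain delta functions. They are otherwise arbitrary.

For the metric $ds^2=e^{-2A(y)}dx^2-dy^2$ one has $\rho=1/g_5^2$ and $p=e^{-2A}/g_5^2$. Delta functions in $\rho$ are brane kinetic terms, and a purely discrete $\rho$ gives a linear moose. The Higgs vacuum profile supplies $h$.

The currents are $J_T^\mu=V_{tb}\bar t_L\gamma^\mu b_L$ and the light quark current $J_q^\mu$. Their profiles $\beta_T$ and $\beta_q$ are squared wave functions normalized to one. We thus give the first two generations a common profile, and neglect terms from flavor misalignment between different profiles. The model of Ref. [3] has constant $\rho=p$, with $h$, $\beta_q$ and $\beta_T$ concentrated at $y=0$.

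**The cross sections.** For massless light quarks $J_q$ is conserved, so only the transverse propagator contributes. This is the Green function ${\cal G}(y,y')$ of $-\partial_yp\,\partial_y+h-q^2\rho$. The lowest mode $f_0$ is the observed $W$. As a ground state it is strictly positive, and we normalize it by $\int\rho f_0^2\,dy=1$. Its couplings are $g_i=\int\beta_if_0\,dy$, and the form factor is defined by
$$
-\int dy\,dy'\,\beta_q(y)\,{\cal G}(y,y')\,\beta_T(y')=\frac{g_q\,g_T}{x}\,F(x). \tag{4}
$$
If $\rho>0$ everywhere, the mode expansion gives
$$
F(x)=1+\sum_{n\ge1}\frac{r_n\,x}{x-\mu_n}, \tag{5}
$$
where $r_n$ is the product of the two couplings of mode $n$ in units of $g_qg_T$. Apart from widths, which are of higher order away from the poles, Ref. [3] keeps the single term $r_1=2$.

Let $R_s$ and $R_t$ be the hadronic cross sections divided by their SM values for $V_{tb}=1$ and weak coupling $g$. The tower does not change the spinor structure of the amplitude. At leading order, therefore,
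$$
R_i=V^2\langle F^2\rangle_i\quad(i=s,t),\qquad V=|V_{tb}|\,\frac{g_qg_T}{g^2}. \tag{6}
$$
Here $\langle\cdots\rangle_i$ is the average over the normalized SM distribution of $x$, including parton densities and cuts. In the $t$-channel $x<0$. In the $s$-channel $x=M_{tb}^2-M_W^2>0$, and we select a window of $M_{tb}$ below $M_1$.

The quantity $V$ is the strength of the amplitude on the $W$ pole. It equals $|V_{tb}|$ when $g_q=g_T=g$. In general it plays the role of the quantity $|f_{LV}V_{tb}|$ quoted by the experiments [1].

**Product form of the amplitude.** Define
$$
d\xi=\frac{dy}{p f_0^2},\qquad dm=\rho f_0^2\,dy,\qquad d\nu_i=\frac{\beta_if_0\,dy}{g_i}. \tag{7}
$$
The coordinate $\xi$ covers a finite interval $[0,\ell]$, on which $m$, $\nu_q$ and $\nu_T$ are probability distributions. The mode equation for $f_0$ gives
$$
f_0\,(-\partial_yp\,\partial_y+h-q^2\rho)\,f_0\phi=-\partial_y(pf_0^2\,\partial_y\phi)-x\rho f_0^2\,\phi .
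$$
Hence ${\cal G}=f_0(y)f_0(y')\,G$, where $G$ is the Green function of a string with free ends, $-d\phi'=x\,\phi\,dm$. A prime denotes $d/d\xi$. The Higgs term has now been absorbed exactly.

The solutions that satisfy the left and right boundary conditions are
$$
u(a;x)=1-x\!\int_{[0,a]}\!(a-\xi)\,u\,dm,\qquad v(b;x)=1-x\!\int_{[b,\ell]}\!(\xi-b)\,v\,dm. \tag{8}
$$
Iteration gives $u=\sum_k(-x)^ku_k$, with
$$
0\le u_k(a)=\!\!\int_{\xi_1<\dots<\xi_k<a}\!\!(\xi_2-\xi_1)\cdots(a-\xi_k)\,dm(\xi_1)\cdots dm(\xi_k)\le\frac{(a/k)^k}{k!}\le\frac{a^k}{(k!)^2}, \tag{9}
$$
and similarly for $v$. Thus $u$, $v$ and $\int u\,dm$ are entire functions of $x$ of order at most $1/2$, equal to one at $x=0$. By Hadamard's theorem each is the product of $(1-x/\zeta)$ over its zeros $\zeta$. These zeros are Sturm–Liouville eigenvalues, and are positive and simple [11].

The Wronskian, evaluated at the right end, is $u'v-uv'=-x\int u\,dm$. It vanishes exactly at the eigenvalues $\mu_0=0,\mu_1,\mu_2,\dots$, so $\int u\,dm=\Delta(x)$. For $a\le b$ we therefore have $G(a,b)=-u(a;x)v(b;x)/[x\Delta(x)]$, and Eq. (4) becomes
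$$
\Delta(x)F(x)=\overline{u(a;x)\,v(b;x)}=\overline{\prod_{j\ge1}\Big(1-\frac{x}{\zeta_j}\Big)}. \tag{10}
$$
The bar averages over two points drawn independently from $\nu_q$ and $\nu_T$, with $a$ the smaller and $b$ the larger.

The numbers $\zeta_1\le\zeta_2\le\dots$ are the eigenvalues of the two outer pieces $[0,a]$ and $[b,\ell]$, with Dirichlet conditions at $a$ and $b$, merged into one list. If this list or the list of the $\mu_n$ is finite, we continue it with $+\infty$.

**The bounds.** The zeros depend on where the quarks are, but all except the first are bounded below by KK masses:
$$
\zeta_{j}\ge\mu_{j-1}. \tag{11}
$$
To see this, extend the eigenfunctions of the outer pieces by zero to the whole interval. They are orthogonal with respect to both $\int\phi^2dm$ and $\int\phi'^2d\xi$. For two functions on the same piece this is the usual orthogonality. For different pieces the supports share at most one point, where both functions vanish. The first $j$ functions thus span a $j$-dimensional space on which the Rayleigh quotient is at most $\zeta_j$. The $j$-th eigenvalue of the whole string is $\mu_{j-1}$, so the min–max principle gives Eq. (11).

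The first zero can be arbitrarily small, so we expand Eq. (10) in a way that needs no bound on it. Put $P_i=\prod_{j>i}(1-x/\zeta_j)$. Since $P_j-P_{j-1}=xP_j/\zeta_j$ and $P_j\to1$,
$$
P_i=1-x\sum_{j>i}\frac{P_j}{\zeta_j}.
$$
Applying this identity $k$ times gives
$$
P_0=\sum_{j<k}(-x)^je_j+(-x)^k\!\!\sum_{i_1<\dots<i_k}\frac{P_{i_k}}{\zeta_{i_1}\cdots\zeta_{i_k}}, \tag{12}
$$
where the $e_j$ are the elementary symmetric functions of the $1/\zeta_i$. Equation (8) shows that $e_1\le\ell$. Hence $e_j\le\ell^j/j!$, and all the sums and averages converge absolutely.

Now let $\Delta_k(x)=\prod_{n\ge k}(1-x/\mu_n)$ and take $x<\mu_k$. Because $i_k\ge k$, the product $P_{i_k}$ contains only factors with $j\ge k+1$. By Eq. (11), each such factor lies between $1$ and the positive number $1-x/\mu_{j-1}$. All these numbers are on the same side of $1$, so $P_{i_k}$ lies between $1$ and $\Delta_k(x)$.

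The last sum in Eq. (12) has positive weights that add up to $e_k$. The average over the quark positions also has positive weights. Writing $\theta_j=\overline{e_j}\ge0$, we obtain for every $k\ge1$ and every $x<\mu_k$
$$
\Delta(x)F(x)=\sum_{j<k}\theta_j(-x)^j+\theta_k(-x)^k\,\eta_k(x),\qquad \eta_k(x)\ \text{between}\ 1\ \text{and}\ \Delta_k(x). \tag{13}
$$
So the masses and the first $k$ low-energy coefficients bound the amplitude on both sides, up to the $k$-th resonance.

Comparing the terms linear in $x$ gives $\theta_1=C+\Sigma=\theta$, and so $\theta\ge0$. For $k=1$ we have $\Delta\le\eta_1\le1$ when $x>0$, and $1\le\eta_1\le\Delta$ when $x<0$. In both cases
$$
1-\theta x\le\Delta F\le1-\theta x\Delta .
$$
Dividing by $\Delta>0$ proves Eq. (2).

As a check, let $w$, $w_q$ and $w_T$ be the cumulative distributions of $m$, $\nu_q$ and $\nu_T$. Equation (8) gives
$$
\Sigma=\int w(1-w)\,d\xi,\qquad \theta=\int\big[w(1-w_q)(1-w_T)+(1-w)w_qw_T\big]d\xi .
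$$
Then $C=\int(w_q-w)(w_T-w)\,d\xi$. For $h\to0$ this is Eq. (2.4) of Ref. [6].

**Optimality.** Take any model with at least one KK mode, and any number $\theta\ge0$. We construct models with exactly the same KK masses whose form factors tend to $F_+$ and to $F_-$. In both cases $\Delta F$ converges uniformly on bounded sets of complex $x$, so the contact coefficient converges as well.

For $F_+$, attach to the right end of the string a segment of length $d=\theta/\epsilon$ that carries no weight $m$. This leaves $\Delta$ unchanged, and $u(\ell+d;x)=u(\ell;x)-d\,x\Delta(x)$. Put the top doublet at $\ell+d$. Give the light quarks weight $\epsilon$ at that point and weight $1-\epsilon$ at $\xi=0$. Equation (10) gives
$$
F(x)=\frac{1-\epsilon+\epsilon\,u(\ell;x)}{\Delta(x)}-\theta x\;\longrightarrow\;F_+(x;\theta)\qquad(\epsilon\to0). \tag{14}
$$

For $F_-$ we use a Möbius map of the kind known to produce isospectral strings [12]. Write Eq. (8) as
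$$
d\psi=u\,dw,\qquad du=-x\psi\,d\xi,
$$
with $u=1$ and $\psi=0$ at the left end. Then $\psi=\Delta$ at the right end. A delta function in $m$ is treated as a stretch along which $w$ grows at fixed $\xi$. For $\kappa>1$ put $D=1+(\kappa-1)w$ and
$$
\tilde w=\frac{\kappa w}{D},\qquad d\tilde\xi=\frac{D^2}{\kappa}\,d\xi,\qquad\tilde\psi=\frac{\kappa\psi}{D},\qquad\tilde u=Du-(\kappa-1)\psi. \tag{15}
$$
Using $d\tilde w=\kappa\,dw/D^2$, one finds $d\tilde\psi=\tilde u\,d\tilde w$ and $d\tilde u=D\,du=-x\tilde\psi\,d\tilde\xi$. The initial values are unchanged, and $\tilde\psi=\psi$ at the right end. The new string therefore has the same $\Delta$.

Its length is at least $\kappa\int w^2d\xi$, which exceeds $\theta$ for large $\kappa$. Put the light quarks at $\tilde\xi=\theta$ and the top doublet at the right end, so that $\Delta F=\tilde u(\theta;x)$. Since $D$ is non-decreasing, $\tilde\xi\le\ell D^2/\kappa$. It follows that
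$$
1-\tilde w=\frac{1-w}{D}\le\Big(\frac{\ell}{\kappa\tilde\xi}\Big)^{1/2}.
$$
Thus the weight concentrates at $\tilde\xi=0$ as $\kappa\to\infty$. In Eq. (9) we then have $\tilde u_1(\theta)\to\theta$. For $k\ge2$ the integrand contains the factor $\xi_2-\xi_1$, so $\tilde u_k(\theta)\to0$. The bound $\theta^k/(k!)^2$ allows the limit to be taken term by term, and $F\to F_-(x;\theta)$.

All these strings arise from Eq. (3): take $y\propto\xi$, constant $p$, $\rho\,dy\propto dm$ and $h=M_W^2\rho$. Equation (9) also shows that the delta functions and empty segments can be smoothed, at the cost of an arbitrarily small change in $\Delta$ and $F$.

**Unknown KK masses.** Suppose we know only a scale $\Lambda$ such that $\Sigma\le1/\Lambda^2$. For a flat dimension with $\mu_n=n^2M_c^2$ one can take $\Lambda=\sqrt6\,M_c/\pi\simeq0.78M_c$.

For numbers $z_n<1$ of one sign, $1-\sum z_n\le\prod(1-z_n)\le e^{-\sum z_n}$. Hence $e^{\Sigma x}\le1/\Delta\le1/(1-\Sigma x)$ for $x<\Lambda^2$. Moreover, for $\Sigma\le\sigma\le1/\Lambda^2$,
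$$
\partial_\sigma\big\{[1-(C+\sigma)x]e^{\sigma x}\big\}=-(C+\sigma)x^2e^{\sigma x}\le0,
$$
$$
\partial_\sigma\Big\{\frac1{1-\sigma x}-(C+\sigma)x\Big\}=x\Big[\frac1{(1-\sigma x)^2}-1\Big]\ge0 .
$$
With $\theta_\Lambda=C+1/\Lambda^2\ge\theta$, Eq. (2) therefore implies
$$
(1-\theta_\Lambda x)\,e^{x/\Lambda^2}\;\le\;F(x)\;\le\;\frac1{1-x/\Lambda^2}-\theta_\Lambda x\qquad(x<\Lambda^2), \tag{16}
$$
where the lower bound is asserted for $\theta_\Lambda x\le1$.

These bounds are also optimal. The upper one is $F_+$ for a string with a single KK mode at $\mu_1=\Lambda^2$. Two equal point masses separated by $\ell=4/\Lambda^2$ give such a string.

For the lower one, take $\rho=p\propto e^{-2\lambda y}$ and $h=M_W^2\rho$, so that $\mu_n=\lambda^2+n^2\pi^2/L^2$. For each $\lambda$ we can choose $L$ to make $\Sigma=1/\Lambda^2$. As $\lambda\to\infty$,
$$
\ln\Delta=-x/\Lambda^2+O(x^2/\lambda^2\Lambda^2),
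$$
and $F_-$ tends to the left side of Eq. (16).

## 3. Results

**The interval for $V_{tb}$.** The value of $V$ is bracketed by fitting the two rates twice, once with $F_-$ and once with $F_+$. To state this precisely, let $F_\pm$ be the edges of Eq. (2), or those of Eq. (16) if the $s$-channel window lies in $x<\Lambda^2$. For a trial value $\theta'\ge0$ define
$$
V_i^\pm(\theta')=\big[R_i/\langle F_\pm(x;\theta')^2\rangle_i\big]^{1/2}.
$$
Then
$$
V\le\max\big(V_s^-,V_t^-\big)\qquad\text{if }\theta'x\le1\text{ in the window}, \tag{17}
$$
$$
V\ge\min\big(V_s^+,V_t^+\big)\qquad\text{if }F\ge0\text{ in the window}. \tag{18}
$$
The condition in Eq. (17) restricts only the trial value. The condition in Eq. (18) is a physical assumption: the tower must not reverse the sign of the amplitude in the window.

For the proof, note that both edges increase with $\theta$ for $x<0$ and decrease with $\theta$ for $x>0$. Note also that $F\ge F_->0$ for $x<0$. Let $\theta$ be the true value, or $\theta_\Lambda$ if Eq. (16) is used.

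- If $\theta\ge\theta'$, then $F\ge F_-(x;\theta')>0$ in the $t$-channel, and Eq. (6) gives $V\le V_t^-$. If $\theta<\theta'$, then $F\ge F_-(x;\theta')\ge0$ in the $s$-channel, and $V\le V_s^-$. This proves Eq. (17).
- If $\theta\le\theta'$, then $0<F\le F_+(x;\theta')$ in the $t$-channel, and $V\ge V_t^+$. If $\theta>\theta'$, then $0\le F\le F_+(x;\theta')$ in the $s$-channel, and $V\ge V_s^+$. This proves Eq. (18).

Suppose $\theta'$ makes the two entries in Eq. (17) or Eq. (18) equal, with the edge non-negative in the window. That edge then reproduces both rates. By Section 2 it is a limit of five-dimensional models, so no better bound on $V$ follows from the same information. These statements hold for any parton densities, cuts and collider energy.

For narrow bins at $x=x_s$ and $x=-\tau$, the parameter $\theta$ can be eliminated directly from Eq. (2). Again assuming $F(x_s)\ge0$ for the lower bound, we find
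$$
\frac{\tau\sqrt{R_s}+x_s\sqrt{R_t}}{\tau/\Delta(x_s)+x_s/\Delta(-\tau)}\;\le\;V\;\le\;\frac{\tau\Delta(x_s)\sqrt{R_s}+x_s\Delta(-\tau)\sqrt{R_t}}{x_s+\tau}. \tag{19}
$$
If only $\Lambda$ is known, $\Delta(x)$ is replaced by $1-x/\Lambda^2$ on the left and by $e^{-x/\Lambda^2}$ on the right.

Since $F_+-F_-=\theta\Sigma x^2+O(x^3)$, the relative width of the interval (19) is $\theta\Sigma\,x_s\tau$ at leading order. This scales as $1/M_{KK}^4$, whereas the bias $Cx_s$ of the $s$-channel alone scales as $1/M_{KK}^2$.

**The flat model.** For comparison with Ref. [3], take a flat dimension with the quarks at $y=0$, and neglect $W$–KK mixing as was done there. With $\omega=\pi\sqrt x/M_c$ one has the familiar sums $\Delta=\sin\omega/\omega$ and $F=\omega\cot\omega$.

As an illustration choose $M_c=1$ TeV, $x_s=(250\ {\rm GeV})^2$ and $\tau=(125\ {\rm GeV})^2$, so that $\omega=\pi/4$ and $\omega=i\pi/8$. The numbers below refer to these fixed momentum transfers and are not convolutions with parton densities.

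For $V=1$ the first mode alone gives $R_s=(13/15)^2=0.75$, a deficit of the size found in Ref. [3]. The whole tower gives $R_s=0.617$ and $R_t=1.104$. From these two rates one would infer the following values.

| Method | Inferred $V$ |
|---|---|
| $s$-channel, tower ignored | $0.785$ |
| $t$-channel, tower ignored | $1.051$ |
| Eq. (19), KK masses known | $0.995<V<1.004$ |
| Eq. (19), only $\Lambda=\sqrt6/\pi$ TeV known | $0.994<V<1.005$ |

A bias of 21% is replaced by an interval of about $\pm0.5\%$, obtained without using the shape of the extra dimension or the quark profiles.

The same formula applies, at these momentum transfers, to every model with $\Lambda\ge0.78$ TeV and $F(x_s)\ge0$:

- If $V=1$, an $s$-channel deficit of 25% must be accompanied by a $t$-channel excess between 5.6% and 7.6%.
- If the two channels show the same deficit, $R_s=R_t=R$, then $0.997<V/\sqrt R<1.002$. Such a deficit reflects a smaller on-shell coupling and cannot be attributed to KK exchange.

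We use 1 TeV only for comparison. A $W'$ with SM couplings to quarks and leptons is now excluded up to about 6 TeV [13]. The width of the interval falls as $M_c^{-4}$, and is about $10^{-4}$ for $M_c=3$ TeV.

**Why the hypotheses are needed.** A lower limit on $M_1$ cannot replace $\Lambda$ in Eq. (19). The last family of Section 2 has $M_1\to\infty$ at any fixed $\Lambda$, and its form factors approach $(1-\theta x)e^{x/\Lambda^2}$ for all $x$. Choose $\theta$ between $0$ and $1/x_s$ so that this function takes the same value at $x_s$ and $-\tau$. The common value is
$$
\frac{x_s+\tau}{x_se^{\tau/\Lambda^2}+\tau e^{-x_s/\Lambda^2}},
$$
which covers the whole range from $0$ to $1$ as $\Lambda$ varies. An arbitrarily heavy but sufficiently dense tower can therefore imitate any $V<1$ in both bins.

Locality in one extra dimension is also essential. For two four-dimensional $W'$ bosons with distinct masses and free couplings, Eq. (5) can be solved for $r_1$ and $r_2$ to give any values of $F(x_s)$ and $F(-\tau)$. The masses then imply no bound on $V$.

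**Higher orders and the resonance.** Equation (13) also restricts the shape of the $M_{tb}$ distribution. Letting $x\to0$ in it gives
$$
0\le\theta_{k+1}\le\theta_k\sum_{n\ge k}\frac1{\mu_n}\qquad(k\ge1). \tag{20}
$$
For a KK tower with residues of either sign, these inequalities take the place of the positivity and convergence conditions of Ref. [8]. Write $F=1-Cx-C'x^2+\dots$ and $E=\sum_{1\le n<n'}(\mu_n\mu_{n'})^{-1}$. Then $\theta_2=E+C\Sigma-C'$, and the dimension-six and dimension-eight coefficients obey
$$
C\ge-\Sigma,\qquad E-\Sigma^2\le C'\le E+C\Sigma. \tag{21}
$$
At the other end of the range, letting $x\to\mu_1$ in Eq. (2) gives
$$
-1\le r_1\Delta_2(\mu_1)\le\theta\mu_1-1. \tag{22}
$$
For given masses, a large residue at the first resonance therefore forces a large destructive contact term, which the higher modes cannot cancel.

**Conclusions.** We have shown that the effect of a KK $W$ tower on single top production is fixed by its masses and one contact coefficient, up to the band (2), and that this band is the narrowest possible. A low $s$-channel rate alone does not establish $V_{tb}<1$. The two channels together confine the on-shell coupling to the interval given by Eqs. (17) and (18).

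The results hold at tree level for the models of Eq. (3). They do not cover several extra dimensions, or further bulk gauge fields that mix with the $W$. Optimality refers to this whole class, and the extremal models need not be weakly coupled everywhere. Additional dynamical assumptions could therefore narrow the interval further.
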